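\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{A short proof of the sharp discrepancy bounds\\ for the Propp machine on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Doerr, Spencer and Tardos proved that the Propp machine on $\Z$ deviates from the expected random walk by at most $c_1\approx2.29$ chips at each site, and that this constant is optimal. We give a short, self-contained proof. The discrepancy is a fixed linear form in the arrows, and running the machine backwards shows that the arrows can be chosen freely. So the worst case is exactly the $\ell^1$ norm of that form. The same formula gives their tight bounds for intervals, space--time boxes and mean squares.
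\end{abstract}

\section{Introduction}

At time $t\ge0$, each site $x\in\Z$ holds $f_t(x)\ge0$ chips and an arrow $a_t(x)\in\{\pm1\}$. In one step every site sends out all its chips, one at a time. Each chip moves one unit in the direction of the arrow, and the arrow is then reversed.

A \emph{game} is a run of this machine that starts with chips on even sites only. The case of odd sites is a translate. The initial arrows are arbitrary. We allow infinitely many chips in total; since chips move at unit speed, this changes none of the suprema below.

Let $E_t(x)$ be the expected number of chips at $x$ at time $t$ if the chips perform simple random walks instead, and put $e_t=E_t-f_t$. Let $H(y,t)$ be the probability that a simple random walk from $0$ is at $y$ at time $t$. The main theorem of Cooper, Doerr, Spencer and Tardos \cite{CDST} is the following.

\begin{theorem}\label{main}
The supremum of $|e_t(x)|$ over all games, times and sites is finite and equals
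\[
c_1=2\sum_{y\ge1}\max_{t\ge1}\frac yt\,H(y,t)\approx2.29 .
\]
\end{theorem}

Their other discrepancy bounds are collected in the next theorem. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are absolute.

\begin{theorem}\label{more}
\begin{enumerate}
\item[(a)] Let $\Delta(L,T)$ be the supremum of $|\sum e_t(x)|$ over all games and all boxes of $L$ consecutive sites and $T$ consecutive times, where the sum is over the box. Then
\[
\Delta(L,T)\asymp
\begin{cases}T\log(L/\sqrt T)&\text{if }L\ge2\sqrt T,\\ L\sqrt T&\text{otherwise.}\end{cases}
\]
In particular, $\Delta(L,1)\asymp\log L$ for $L\ge2$, and $\Delta(1,T)\asymp\sqrt T$.
\item[(b)] Let $L\ge2$ and let $I$ be a set of $M$ consecutive integers. The supremum over all games and times of
\[
\frac1M\sum_{x\in I}\bigl(e_t(x-L+1)+\dots+e_t(x)\bigr)^2
\]
is $\gtrsim\log L$ for every $M\ge1$, and is $\lesssim\log L$ for $M\ge L^2$.
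\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
Cooper and Spencer \cite{CS} first proved that the discrepancy is bounded, on $\Z^d$ for every $d$. On $\Z$, both \cite{CS} and \cite{CDST} write the contribution of each site as an alternating sum over times that depend on the game. They show that the summand is unimodal in time, locate its maximum, and estimate that maximum.

For sharpness, \cite{CDST} proves an arrow-forcing theorem, by successively correcting the initial configuration using Pascal's triangle modulo $2$ and passing to a limit. Each lower bound then needs an extremal configuration. The later work I know of, on $\Z^2$ \cite{DF} and on the liar machine \cite{CE}, follows the same scheme.

\paragraph{What is new.}
The contribution of this paper is the proof.
\begin{itemize}
\item The upper bound and its sharpness both come from one identity (Lemma~\ref{identity}). This needs no alternating-sum lemma, no unimodality and no asymptotics of binomial coefficients. One ratio of binomial coefficients appears afterwards, only to rewrite our series for the optimal constant in the form printed above.
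\item Arrow forcing is proved by running the machine backwards (Lemma~\ref{free}). There are no successive corrections and no limit configuration.
\item The three theorems of \cite{CDST} on space intervals, time intervals and boxes become one estimate.
\item The mean-square upper bound becomes one use of Cauchy--Schwarz, and holds for $M\ge L^2$ instead of $M>L^6$. Its lower bound, sketched in the arXiv version of \cite{CDST}, is proved in full.
\end{itemize}
Section~\ref{sec:main} is the complete proof of Theorem~\ref{main}, and Section~\ref{sec:more} proves Theorem~\ref{more}. Section~\ref{sec:d} shows that the method also gives the theorem of \cite{CS} on $\Z^d$, without the local limit theorem used there.

\paragraph{Borrowed ideas.}
The operator form of the recursion appears in \cite{CE}. Using the rotor state, or the cumulative rounding error, as a bounded potential is familiar from \cite{HP,BKKMU}. Summing by parts against such a state is standard in sigma--delta quantization \cite{DD}. Lemma~\ref{kernel} is a known consequence of the orthogonality of Krawtchouk polynomials (cf.\ \cite{R}); we prove it directly. From \cite{CDST} we take the idea of forcing arrows, the remark that $2^t$ chips split evenly $t$ times, and the use of independent signs on different scales for the mean-square lower bound.

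\section{Proof of Theorem~\ref{main}}\label{sec:main}

Laurent polynomials in $z$ act on functions on $\Z$ by $(zg)(x)=g(x-1)$. Write $W[y]$ for the coefficient of $z^y$ in $W$, and $\|W\|=\sum_y|W[y]|$. Then $\|VW\|\le\|V\|\,\|W\|$, and $|Wg|\le\|W\|$ whenever $|g|\le1$. Put
\[
P=\frac{z+z^{-1}}2,\qquad D=\frac{z-z^{-1}}2,\qquad K_n=\tfrac12D\,(P^n-P^{n-2}),
\]
where negative powers of $P$ are always read as $0$. Thus $E_t=P^tf_0$. Since $P^2-1=D^2$,
\begin{equation}\label{cube}
K_n=\tfrac12D^3P^{n-2}\qquad(n\ge2).
\end{equation}

\begin{lemma}\label{kernel}
For $1\le k\le m$ we have $\|D^kP^{m-k}\|\le\binom mk^{-1/2}$. In particular, $\|K_n\|=O(n^{-3/2})$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be independent uniform signs with sum $S$. We have $P=\E z^{\xi_j}$ and $D=\E\,\xi_jz^{\xi_j}$. Hence $D^kP^{m-k}=\E\bigl[z^S\prod_{j\in A}\xi_j\bigr]$ for every $k$-element set $A$ of indices. Averaging over $A$ gives
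\begin{equation}\label{average}
D^kP^{m-k}=\E[Yz^S],
\end{equation}
where $Y$ is the mean of the $\binom mk$ orthonormal variables $\prod_{j\in A}\xi_j$. So the norm is at most $\E|Y|\le(\E Y^2)^{1/2}=\binom mk^{-1/2}$.
\end{proof}

All congruences below are modulo $2$. A function \emph{has parity $s$} if it vanishes at all $x\not\equiv s$. It is a \emph{sign pattern} of parity $s$ if it also equals $\pm1$ at all $x\equiv s$. In a game, $f_s$ has parity $s$. Let $b_s$ be the sign pattern that agrees with $a_s$ on the sites $x\equiv s$. For $s<0$ put $b_s=b_{s+2}$.

\begin{lemma}[The discrepancy is linear in the arrows]\label{identity}
In every game,
\[
e_t=\sum_{n\ge0}K_n\,b_{t+1-n}.
\]
\end{lemma}

\begin{proof}
At time $s$, the number of chips that a site $x\equiv s$ sends right, minus the number it sends left, is $\frac12(a_s(x)-a_{s+1}(x))$. The site is empty at time $s+1$, so $a_{s+1}(x)=a_{s+2}(x)$. Therefore
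\begin{equation}\label{step}
f_{s+1}=Pf_s+\tfrac12D(b_s-b_{s+2}).
\end{equation}
Iterating gives, for any $N\ge t$,
\[
e_t=\tfrac12\sum_{n=0}^{N}DP^n(b_{t+1-n}-b_{t-1-n}),
\]
since the terms with $n\ge t$ vanish. Collecting the coefficient of each $b_s$ gives $\sum_{n\le N}K_nb_{t+1-n}$ and two boundary terms. These are bounded by $\|DP^{N-1}\|$ and $\|DP^N\|$, which tend to $0$ by Lemma~\ref{kernel}.
\end{proof}

\begin{lemma}[The arrows are free]\label{free}
For $0\le s\le t+1$, let $\beta_s$ be any sign pattern of parity $s$. Then some game has $b_s=\beta_s$ for all these $s$.
\end{lemma}

\begin{proof}
Put $\rho_s=\frac12(\beta_s-\beta_{s+2})$. We construct integer-valued functions $g_s$ of parity $s$ with
\begin{equation}\label{back}
g_s\equiv\rho_s,\qquad g_{s+1}=Pg_s+D\rho_s\qquad(0\le s<t),
\end{equation}
working backwards from $g_t=0$. Given $g_{s+1}$, choose an integer-valued $q$ of parity $s$ with
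\[
q(x-1)+q(x+1)=g_{s+1}(x)-\rho_s(x-1)\qquad\text{for all }x\equiv s+1,
\]
by fixing one value of $q$ and solving outwards in both directions. Then $g_s=2q+\rho_s$ satisfies \eqref{back}, because $P+D=z$. Finally, with $u=|g_0|$, add $2^tP^su=2^{t-s}(z+z^{-1})^su$ to each $g_s$. This preserves \eqref{back} and makes $g_0\ge0$.

Start a game with chips $g_0$ and arrows $\beta_0+\beta_1$, so that $b_0=\beta_0$ and $b_1=\beta_1$. Suppose that $f_s=g_s$ and $b_s=\beta_s$, where $s<t$. By \eqref{back}, the odd piles are exactly at the sites where $\beta_{s+2}\ne\beta_s$. Hence $b_{s+2}=\beta_{s+2}$, and then $f_{s+1}=g_{s+1}$ by \eqref{step}. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{kernel} and~\ref{identity},
\[
|e_t(x)|\le c:=\sum_{n\ge0}\|K_n\|=\frac34+\frac12\sum_{m\ge0}\|D^3P^m\|<\infty .
\]
Conversely, let $t$ be even. Then $K_n[y]\ne0$ only if $-y\equiv t+1-n$. So Lemma~\ref{free} lets us give $b_{t+1-n}(-y)$ the sign of $K_n[y]$, for all such $y$ and all $n\le t+1$. In the resulting game,
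\[
e_t(0)\ge c-2\sum_{n>t+1}\|K_n\|.
\]
Letting $t\to\infty$ shows that the supremum is exactly $c$.

It remains to rewrite $c$ in the stated form. By \eqref{average} with $k=1$, where $Y=S/m$, the coefficient of $z^y$ in $DP^{t-1}$ is $h_t=\frac ytH(y,t)$. Fix $y\ge1$. By the definition of $K_n$, the sum $\sum_n|K_n[y]|$ is half the total variation of the sequence $0,h_y,h_{y+2},\dots$. As in \cite{CS}, the ratio
\[
\frac{h_{t+2}}{h_t}=\frac{t(t+1)}{(t+2)^2-y^2}
\]
is at least $1$ exactly when $3t\le y^2-4$. So the sequence rises and then falls to $0$, and $\sum_n|K_n[y]|=\max_th_t$. Since $K_n[-y]=-K_n[y]$, summing over $y$ gives $c=c_1$.
\end{proof}

\section{Proof of Theorem~\ref{more}}\label{sec:more}

For a finite nonempty $I\subset\Z$, write $|g|_I=\bigl(\frac1{|I|}\sum_{x\in I}|g(x)|^2\bigr)^{1/2}$. The next lemma says that for lower bounds we may replace the arrows by arbitrary bounded functions.

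\begin{lemma}\label{relax}
Let $W_n$ be real Laurent polynomials with $\sum_{n\ge0}\|W_n\|<\infty$, and let $u_n:\Z\to\mathbb C$ satisfy $|u_n|\le1$. Then
\[
\limsup_{t\to\infty}\ \sup_{\rm games}\ \Bigl|\sum_nW_nb_{t+1-n}\Bigr|_I\ \ge\ \frac14\Bigl|\sum_nW_nu_n\Bigr|_I .
\]
\end{lemma}

\begin{proof}
Split the array $u_n(x)$ into real and imaginary parts, and split each part by the parity of $x+n$. At the cost of a factor $4$, we may thus assume that the array is real and supported on one class $x+n\equiv p$.

Take $t$ with $t+1\equiv p$. The quantity $|\sum_{n\le t+1}W_nu_n|_I$ is a convex function of finitely many entries of the array. So we can move the entries with $x+n\equiv p$ to $\pm1$ without decreasing it. By Lemma~\ref{free}, some game then has $b_{t+1-n}=u_n$ for all $n\le t+1$. In both series, the terms with $n>t+1$ contribute at most $\sum_{n>t+1}\|W_n\|$, which tends to $0$.
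\end{proof}

Summing over $L$ consecutive sites amounts to applying $J=1+z+\dots+z^{L-1}$. We have $\|J\|=L$. We also have $\|JD\|\le2$, since $JD=\frac12(z^L-1)(1+z^{-1})$. For $n\ge1$ put
\[
w_n=n^{-3/2}\min(L,\sqrt n),
\]
and let $\theta_n$ be the unique number of the form $3^j\pi/L$, with $j\in\Z$, in the interval $(\frac13n^{-1/2},n^{-1/2}]$.

\begin{lemma}\label{size}
For $n\ge2$ we have $\|JK_n\|\lesssim w_n$. For $2\le m\le n$, the complex number $(JK_m)(e^{i\theta_n})$ has modulus $\gtrsim w_n$, and its argument depends only on $\theta_n$ and $L$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{kernel} to the two factorizations $2JK_n=J\cdot D^3P^{n-2}=JD\cdot D^2P^{n-2}$. They give the bounds $O(Ln^{-3/2})$ and $O(1/n)$, which proves the first claim.

For $\theta=\theta_n$, equation \eqref{cube} gives
\[
(JK_m)(e^{i\theta})=\tfrac12J(e^{i\theta})\,(i\sin\theta)^3\cos^{m-2}\theta .
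\]
Here $\sin\theta\gtrsim n^{-1/2}$ and $\cos^{m-2}\theta\ge1-n\theta^2/2\ge\frac12$. Finally, $|J(e^{i\theta})|=|\sin(3^j\pi/2)|/\sin(\theta/2)$. This is at least $2/\theta\ge2\sqrt n$ if $j\ge0$, and at least $2L/\pi$ if $j<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{more}(a)]
By Lemma~\ref{identity}, the discrepancy of the box with last site $x$ and last time $t$ is $\sum_{n\ge0}(W_nb_{t+1-n})(x)$, where
\[
W_n=\sum_{n-T<m\le n}JK_m=\tfrac12JD\,(P^n+P^{n-1}-P^{n-T}-P^{n-T-1}).
\]
We show that $\Delta(L,T)\asymp\sigma$, where $\sigma=T\sum_{n\ge2T}w_n$.

For $n\ge2T$, every index $m$ in $W_n$ satisfies $m\ge2$ and $n/2<m\le n$. So Lemma~\ref{size} gives
\[
\|W_n\|\lesssim Tw_n\lesssim|W_n(e^{i\theta_n})|.
\]
For $n<2T$, the second expression for $W_n$ and Lemma~\ref{kernel} give
\[
\sum_{n<2T}\|W_n\|\le2\sum_{m=0}^{2T-1}\min\Bigl(2,\frac L{\sqrt{m+1}}\Bigr)\lesssim\min(T,L\sqrt T)=T^2w_T\lesssim\sigma .
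\]
Hence $\Delta(L,T)\le\sum_n\|W_n\|\lesssim\sigma$.

For the lower bound, note that $W$ multiplies the function $x\mapsto e^{-i\theta x}$ by $W(e^{i\theta})$. For $n\ge2T$ let $u_n(x)=\omega_ne^{-i\theta_nx}$, where $|\omega_n|=1$ and $\omega_nW_n(e^{i\theta_n})>0$. Let $u_n=0$ otherwise. Lemma~\ref{relax} with $I=\{0\}$ gives $\Delta(L,T)\gtrsim\sigma$.

Finally, $w_n=1/n$ for $n\le L^2$, and $w_n=Ln^{-3/2}$ for $n>L^2$. So $\sigma\asymp T\log(L^2/T)$ if $L^2\ge4T$, and $\sigma\asymp L\sqrt T$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{more}(b)]
The quantity to estimate is $|Je_t|_I^2$, where $Je_t=\sum_nJK_nb_{t+1-n}$.

\emph{Upper bound.} The terms with $n\le1$ or $n>L^2$ contribute $O(1)$ at each site, by $\|JD\|\le2$ and Lemma~\ref{size}. The other terms sum to $\frac12JDg$, where
\[
g=\sum_{m=0}^{L^2-2}D^2P^mv_m,\qquad v_m=b_{t-1-m}.
\]
Replace $v_m$ by $0$ at all sites farther than $2L^2$ from $I$. This does not change $\frac12JDg$ on $I$, and now $\|v_m\|_2^2\le M+4L^2\le5M$. Take Fourier transforms and apply Cauchy--Schwarz:
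\[
|\hat g(\theta)|^2=\Bigl|\sum_m\sin^2\theta\,\cos^m\theta\;\hat v_m(\theta)\Bigr|^2
\le\Bigl(\sin^4\theta\sum_m(m+1)\cos^{2m}\theta\Bigr)\sum_m\frac{|\hat v_m(\theta)|^2}{m+1}.
\]
The factor in parentheses is at most $1$, because $\sum_{m\ge0}(m+1)r^m=(1-r)^{-2}$ for $0\le r<1$. By $\|JD\|\le2$ and Parseval's identity,
\[
\|\tfrac12JDg\|_2^2\le\|g\|_2^2\le\sum_{m=0}^{L^2-2}\frac{5M}{m+1}\lesssim M\log L .
\]
Hence $|Je_t|_I^2\lesssim\log L$.

\emph{Lower bound.} For $2\le n\le L^2$, the frequencies $\theta_n$ take $O(\log L)$ distinct values $\theta$. For each such value, let $\gamma_\theta$ be the sum of $(JK_n)(e^{i\theta})$ over the $n$ in this range with $\theta_n=\theta$. Lemma~\ref{size} gives
\[
\sum_\theta|\gamma_\theta|\gtrsim\sum_{n=2}^{L^2}\frac1n\gtrsim\log L,
\]
and so $\sum_\theta|\gamma_\theta|^2\gtrsim\log L$ by Cauchy--Schwarz.

Take independent uniform signs $\varepsilon_\theta$. Put $u_n(x)=\varepsilon_{\theta_n}e^{-i\theta_nx}$ for $2\le n\le L^2$, and $u_n=0$ otherwise. At every site $x$,
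\[
\E\Bigl|\sum_n(JK_nu_n)(x)\Bigr|^2=\E\Bigl|\sum_\theta\varepsilon_\theta\gamma_\theta e^{-i\theta x}\Bigr|^2=\sum_\theta|\gamma_\theta|^2 .
\]
So some choice of signs has $|\sum_nJK_nu_n|_I^2\gtrsim\log L$. Lemma~\ref{relax} finishes the proof.
\end{proof}

\section{The same argument on $\Z^d$}\label{sec:d}

On $\Z^d$, each rotor serves the $k=2d$ coordinate directions $u$ in some cyclic order. The parity of a site is that of its coordinate sum, and chips start on even sites. We recover the theorem of Cooper and Spencer \cite{CS}, with a polynomial bound on the constant.

\begin{theorem}
In every game on $\Z^d$, $|e_t(x)|\lesssim d^2$ for all $t$ and $x$.
\end{theorem}

\begin{proof}
Let $z^u$ be translation by $u$, and put $P=\frac1k\sum_uz^u$ and $D_u=z^u-P$. For $x$ of parity $s$, let $b^u_s(x)$ be the number of chips sent from $x$ in direction $u$ before time $s$, minus the average of this number over all directions. Put $b_s^u=0$ at the other sites. Then $|b^u_s|\le1$, $\sum_ub_s^u=0$ and $b^u_0=b^u_1=0$.

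The number of chips sent in direction $u$ at time $s$ is $f_s/k+b^u_{s+2}-b^u_s$. Hence $f_{s+1}=Pf_s+\sum_uD_u(b^u_{s+2}-b^u_s)$. Iterating and collecting terms as in Lemma~\ref{identity},
\[
f_t-P^tf_0=\sum_u\sum_{n=0}^{t-1}D_u(P^n-P^{n-2})\,b^u_{t+1-n}.
\]

For a uniform direction $\xi$ we have $D_u=\E[(k\mathbf 1_{\xi=u}-1)z^\xi]$. The weight $k\mathbf 1_{\xi=u}-1$ has mean $0$ and variance $k-1$. So the averaging argument of Lemma~\ref{kernel} gives $\|D_uP^{m-1}\|\le\sqrt{k/m}$.

Also $1-P^2=\frac1k\sum_vD_vD_{-v}$. For $n\ge2$, the operator $D_u(P^n-P^{n-2})$ is therefore an average of the operators $-D_uD_vD_{-v}P^{n-2}$. Attach $\lfloor(n-2)/3\rfloor$ factors $P$ to each of the three differences. This gives
\[
\|D_u(P^n-P^{n-2})\|\le\Bigl(\frac{3k}{n-1}\Bigr)^{3/2}.
\]
Use this bound for $n>k$, and the trivial bound $4$ for $n\le k$. The sum over $n$ is $O(k)$, and there are $k$ directions $u$.
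\end{proof}

\begin{thebibliography}{9}

\bibitem{BKKMU}
P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn and P.~Uzna\'nski,
Improved analysis of deterministic load-balancing schemes, arXiv:1404.4344.

\bibitem{CDST}
J.~Cooper, B.~Doerr, J.~Spencer and G.~Tardos,
Deterministic random walks on the integers,
\emph{European J. Combin.} 28 (2007), 2072--2090; arXiv:math/0602300.

\bibitem{CE}
J.~Cooper and R.~Ellis,
Linearly bounded liars, adaptive covering codes, and deterministic random walks, arXiv:0909.0029.

\bibitem{CS}
J.~Cooper and J.~Spencer,
Simulating a random walk with constant error,
\emph{Combin. Probab. Comput.} 15 (2006), 815--822; arXiv:math/0402323.

\bibitem{DD}
I.~Daubechies and R.~DeVore,
Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order,
\emph{Ann. of Math.} 158 (2003), 679--710.

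\bibitem{DF}
B.~Doerr and T.~Friedrich,
Deterministic random walks on the two-dimensional grid, arXiv:math/0703453.

\bibitem{HP}
A.~E.~Holroyd and J.~Propp,
Rotor walks and Markov chains, arXiv:0904.4507.

\bibitem{R}
B.~Roos,
Binomial approximation to the Poisson binomial distribution: the Krawtchouk expansion,
\emph{Theory Probab. Appl.} 45 (2001), 258--272.

\end{thebibliography}
\end{document}
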